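\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{algorithm}
\newcommand{\pr}{\text{pr}}
\newcommand{\var}{\text{var}}
\newcommand{\tr}{\text{tr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\MM}{\mathsf{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\title{Fisher's randomization test for the sample average treatment effect in general experimental designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomization test can be carried out under any design from which one can sample, but its exactness concerns the hypothesis that the treatment affects no one. Large-sample validity for the hypothesis of no effect on average has been established one design at a time, each time through a central limit theorem for that design. No such theorem is available for many of the algorithms now used to balance covariates. We show that none is needed. Suppose that each unit is treated with probability one half, that the covariance matrix of the assignment has few large eigenvalues, and that the assignment is hard to guess in advance. Then, under mild conditions on the outcomes, twice Fisher's $p$-value is asymptotically valid for the sample average treatment effect. The result covers every sub-Gaussian design, including the Gram--Schmidt Walk with any number of covariates. It also covers rerandomization by any symmetric criterion whose acceptance probability is $\exp\{-o(n^{1/2})\}$. The factor of two and the exponent $1/2$ are both sharp, and neither condition on the design can be dropped. The proof rests on a new limit theorem: the inner product of two independent assignments is asymptotically a centered Gaussian scale mixture, whether or not the estimator is asymptotically normal.
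\end{abstract}

\section{Introduction}
\subsection{One test and two null hypotheses}
The test of \citet{fis35} holds the observed outcomes fixed, draws the assignment afresh, and asks how often the recomputed statistic is as extreme as the one observed. It is exact, whatever the design, if the treatment has no effect on any unit. Experimenters usually wish to conclude more from a rejection, namely that the \emph{average} effect studied by \citet{ney23} differs from zero. When effects vary from unit to unit, the observed outcomes depend on the assignment, and the argument for exactness is lost.

Much has been done to recover the conclusion in large samples. \citet{din17} compares the two modes of inference in completely randomized and paired experiments. Following work on permutation tests by \citet{jan97} and \citet{chu13}, \citet{wu21} show that studentization makes Fisher's test valid for Neyman's null under complete, stratified and cluster randomization. \citet{bug18} and \citet{bai22} treat stratified and paired designs with sampled units. Under rerandomization, studentization alone can fail. \citet{zha21} repair it by covariate adjustment, and \citet{coh22} by Gaussian prepivoting, for a fixed number of covariates and a convex, symmetric acceptance region. These arguments share a plan: find the limit law of the statistic under the design at hand, find the limit of the reference distribution, and compare the two.

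\subsection{Designs defined by algorithms}
That plan is hard to follow when the design is the output of an algorithm. \citet{mor12} allow rerandomization by any criterion specified in advance, \citet{ban20} keep the best of many draws, and \citet{kal18} and \citet{guo25} obtain designs by optimization. Limit laws are known in particular cases. They include rerandomization by the Mahalanobis distance \citep{li18,wan22} and the Gram--Schmidt Walk \citep{har24,cha23}, in each case under restrictions on the number and configuration of the covariates. Where such theory is lacking, the usual advice is to use Fisher's test \citep[see, e.g.,][]{lu26}. Whether that advice yields any inference about the average effect has remained open.

Two recent papers come closest to an answer. \citet{cha24} show that imputing the missing outcomes under a sharp null gives a conservative variance estimator for a large class of designs. An ordering of variances does not order tail probabilities, however, and we will see that the tails can be badly out of order. \citet{sud26} prove finite-sample validity of Fisher's test under Neyman's null for binary outcomes in three balanced designs. They also show, again for binary outcomes, that twice the one-sided $p$-value is valid whenever the design is exchangeable. Designs that balance covariates are generally not exchangeable.

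\subsection{Validity without a limit law}
We answer the question under two conditions on the design, which are stated in \S\ref{sec:design}. Neither implies asymptotic normality of the estimator. Theorem \ref{thm:mix} of \S\ref{sec:large} shows that, in large samples, a draw from the reference distribution is a draw of the true estimation error plus centered Gaussian noise, whose variance may be random. Noise of this kind can remove at most half of a tail probability. It follows in Theorem \ref{thm:two} of \S\ref{sec:double} that Fisher's test has asymptotic size at most $2\alpha$ under Neyman's null. Theorem \ref{thm:one} gives circumstances in which the bound improves to $\alpha$.

In \S\ref{sec:limits} we ask whether the guarantee could be stronger. Theorem \ref{thm:sharp} shows that the factor of two is needed even under rerandomization on a single covariate. It also shows that without either condition on the design no constant factor suffices. The conditions are verified for a range of designs in \S\ref{sec:examples}. All proofs are in the appendix.

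\section{Randomization inference under a general design}\label{sec:review}
\subsection{Notation and review}
There are $n$ units. Unit $i$ has fixed potential outcomes $y_i(1)$ and $y_i(0)$ and treatment effect $\tau_i=y_i(1)-y_i(0)$. The sample average treatment effect is $\bar\tau=n^{-1}\sum_i\tau_i$. Fisher's null $H_F$ states that every $\tau_i$ is zero, and Neyman's null $H_N$ that $\bar\tau=0$.

The design is the known distribution of the assignment $Z\in\{0,1\}^n$, and we observe $Y_i=y_i(Z_i)$. The probabilities $\pi_i=\pr(Z_i=1)$ are assumed to be bounded away from zero and one. We speak of \emph{equal allocation} when every $\pi_i$ is $1/2$; this is our main case. Write $W=Z-\pi$, and let $\Sigma=E(WW^\top)$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_n$.

The test statistic is the scaled Horvitz--Thompson estimator
\begin{align}\label{eq:T}
T=n^{-1/2}\sum_{i=1}^n\frac{W_iY_i}{\pi_i(1-\pi_i)}=n^{1/2}\bar\tau+S,\qquad S=n^{-1/2}\sum_{i=1}^na_iW_i,
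\end{align}
where $a_i=y_i(1)/\pi_i+y_i(0)/(1-\pi_i)$. Thus $S$ is the scaled estimation error. Suppose that allocation is equal and both arms always contain $n/2$ units. Then $n^{-1/2}T$ is the difference in means. For fixed outcomes the usual studentized statistic is an increasing function of $T$, so it gives the same randomization test.

\subsection{Two conditions on the design}\label{sec:design}
\begin{condition}\label{c:spec}
$\lim_{K\to\infty}\limsup_{n\to\infty}n^{-1}\sum_j\lambda_j^2\1\{\lambda_j>K\}=0$.
\end{condition}
\begin{condition}\label{c:ld}
For every $\theta>0$ there is $c>0$ such that, for all sufficiently large $n$ and all unit vectors $u$,
\[\pr(u^\top W\geq\theta n^{1/2})\leq e^{-cn}.\]
\end{condition}
The eigenvalue $\lambda_1$ is the measure of accidental bias introduced by \citet{efr71}. It determines the worst-case variance of $S$ over outcomes of a given mean square. Condition \ref{c:spec} holds if $\lambda_1$ is bounded, and it also tolerates a few large eigenvalues.

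To interpret Condition \ref{c:ld}, take equal allocation and let $u$ have entries $\pm n^{-1/2}$, encoding a guess at the assignment made before the experiment. The condition says that the guess is correct for a fraction $1/2+\theta$ of the units only with exponentially small probability.

\subsection{The reference distribution}
Let $Z^*$ be an independent draw from the design, and let $W^*=Z^*-\pi$. We write $\pr^*$ and $E^*$ for probability and expectation over $Z^*$ with the data held fixed. Define
\[
T^*=n^{-1/2}\sum_{i=1}^n\hat a_iW_i^*,\qquad \hat a_i=\frac{Z_iY_i}{\pi_i^2}+\frac{(1-Z_i)Y_i}{(1-\pi_i)^2}.
\]
Under equal allocation $\hat a_i=4Y_i$, and $T^*$ is just $T$ recomputed at $Z^*$ with the outcomes unchanged.

Take $\psi(x)=x$ for a greater-than alternative and $\psi(x)=|x|$ for a two-sided one. For a tolerance $\eta\geq0$, put
\[
p_\eta=\pr^*\{\psi(T^*)\geq\psi(T)-\eta\}.
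\]
Under equal allocation, $p_0$ is Fisher's $p$-value. A positive tolerance counts near-ties against rejection. Since $p_\eta\geq p_0$, validity in finite samples under $H_F$ is retained.

\section{The reference distribution under effect heterogeneity}\label{sec:large}
\subsection{Where heterogeneity enters}
Checking the cases $Z_i=1$ and $Z_i=0$ shows that $\hat a_i=a_i+d_iW_i$, where
\[d_i=y_i(1)/\pi_i^2-y_i(0)/(1-\pi_i)^2.\]
Consequently
\begin{align}\label{eq:decomp}
T^*=S^*+N,\qquad S^*=n^{-1/2}\sum_{i=1}^na_iW_i^*,\qquad N=n^{-1/2}\sum_{i=1}^nd_iW_iW_i^*.
\end{align}
The first term has exactly the distribution of $S$, which is the distribution one would like to know. The second is a weighted inner product of the actual and the simulated assignment. Under equal allocation $d_i=4\tau_i$, so $N$ vanishes under $H_F$. Under $H_N$ it is typically of the same order as $S^*$, and the two terms are dependent.

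We need a moment condition on $d$, which under equal allocation restricts only the treatment effects.
\begin{condition}\label{c:eff}
Either (a) $\max_i|d_i|$ is bounded, or (b) $\lambda_1$ is bounded and
\[\lim_{B\to\infty}\limsup_{n\to\infty}n^{-1}\sum_id_i^2\1\{|d_i|>B\}=0.\]
\end{condition}

\subsection{A Gaussian perturbation}
Let $G$ be a standard normal variable independent of everything else, and let $E^*$ average over $G$ as well as $Z^*$.
\begin{theorem}\label{thm:mix}
Suppose that Conditions \ref{c:spec}--\ref{c:eff} hold. There are random variables $V\geq0$, functions of $Z$, $Z^*$ and auxiliary noise, such that for every bounded continuous $f$,
\[
\sup_{g}E\left|E^*\left[g(Z^*)\{f(N)-f(V^{1/2}G)\}\right]\right|\to0.
\]
The supremum is over all complex functions $g$ on $\{0,1\}^n$ with $|g|\leq1$.
\end{theorem}
Because $g$ is arbitrary, the approximation holds on any fixed event of nonvanishing probability for $Z^*$. In particular it holds on the event that $S^*$ lies in its upper tail. No knowledge of the distribution of $S^*$ is required.

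The variance $V$ cannot in general be taken to be constant. Suppose that a coin toss decides between a Bernoulli design and a paired design, and that the effects are $\pm1$ and equal within pairs. Then $V=2$ if both $Z$ and $Z^*$ come from the paired design, and $V=1$ otherwise.

Theorem \ref{thm:mix} belongs to a line of results on typical projections that begins with \citet{sud78} and \citet{dia84}; see \citet{das06} for the version with scale mixtures. There the direction of projection is Gaussian or uniform on the sphere. \citet{dua21} allow it to have independent coordinates, \citet{bag25} consider spherically symmetric directions, and \citet{jia20} study two log-concave vectors. Here the direction is the realized assignment, which has none of these properties in general.

Four lemmas in the appendix make up the proof. Lemma \ref{lem:info} shows that a summary carrying $o(n)$ nats of information about $Z$ is useless for predicting $Z$. Lemma \ref{lem:noise} shows that the characteristic function of $N$, and certain of its derivatives with respect to $W$, can nonetheless be computed from very noisy copies of $W$, apart from one term that is linear in the noise. Lemma \ref{lem:pin} chooses a number of copies that brings this last term under control. Lemma \ref{lem:stein} plays these facts against one another to obtain the differential equation of a Gaussian characteristic function.

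\section{A doubled randomization test}\label{sec:double}
\subsection{Validity at twice the nominal level}
Whatever the value of $V$, the noise $V^{1/2}G$ is nonnegative with probability at least one half. A draw $S^*$ in the upper tail therefore stays there at least half of the time. This gives our main result.
\begin{theorem}\label{thm:two}
Suppose that Conditions \ref{c:spec}--\ref{c:eff} hold and that $\bar\tau=0$. For the one-sided test, $\bar\tau\leq0$ suffices. Then, for every $\alpha\in(0,1/2)$ and every $\eta>0$,
\begin{align}\label{eq:two}
\limsup_{n\to\infty}\pr(p_\eta\leq\alpha)\leq2\alpha.
\end{align}
The same holds with $\eta=0$ if the estimation error has no atoms in the limit, in the sense that
\begin{align}\label{eq:atom}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_x\pr(x\leq S\leq x+\delta)=0.
\end{align}
\end{theorem}
Condition (\ref{eq:atom}) plays the part of the usual assumption that the limiting variance is positive. An arbitrarily small tolerance dispenses with it, and the cost $p_\eta-p_0$ of doing so can be read from the data. The procedure, with $R$ taken large, is given as Algorithm \ref{alg}.

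\begin{algorithm}
\caption{Doubled randomization test of Neyman's null}\label{alg}
\begin{enumerate}
\item Compute $T$ and $\hat a_1,\dots,\hat a_n$.
\item For $r=1,\dots,R$, draw $Z^{(r)}$ from the design and compute $T^{(r)}=n^{-1/2}\sum_i\hat a_i(Z_i^{(r)}-\pi_i)$.
\item Report
\[
\min\left[1,\;2\times\frac{1+\sum_{r=1}^R\1\{\psi(T^{(r)})\geq\psi(T)-\eta\}}{1+R}\right].
\]
\end{enumerate}
\end{algorithm}

The null $\bar\tau=\tau_0$ is tested by using the outcomes $Y_i-\tau_0Z_i$, and inversion gives confidence sets. The test has power at the usual rate. If $\lambda_1$ and the mean squares of the potential outcomes are bounded, then so are $E(S^2)$ and $E^*(T^{*2})$. By Chebyshev's inequality the power tends to one whenever $n^{1/2}\bar\tau\to\infty$. When the reference distribution is normal, doubling changes the two-sided 5\% critical value from 1.96 to 2.24 standard deviations, an increase of 14\%.

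With unequal allocation Theorem \ref{thm:two} still applies, but $p_\eta$ is no longer Fisher's $p$-value. The term $N$ then need not vanish under $H_F$, which makes the test more conservative. Finite-sample validity under $H_F$ is regained by rejecting only when Fisher's test rejects as well.

\subsection{When doubling is unnecessary}
The variance $V$ is asymptotically constant if quadratic forms in the assignment obey a law of large numbers.
\begin{condition}\label{c:quad}
$q_n=\sup_Qn^{-1}E|W^\top QW-\tr(Q\Sigma)|\to0$, where the supremum is over symmetric matrices $Q$ of operator norm at most one.
\end{condition}
Let $v_n=E(N^2)=n^{-1}\sum_{i,j}d_id_j\Sigma_{ij}^2$.
\begin{theorem}\label{thm:one}
Suppose that Conditions \ref{c:spec}--\ref{c:quad} hold, that $S$ converges in distribution to a law $\mu$, and that $v_n\to v$. Then the reference distribution converges weakly, in probability, to the convolution $\mu*\mathcal N(0,v)$. If in addition $\bar\tau=0$ and $\mu$ has a density that is unimodal and symmetric about zero, then for $\alpha\in(0,1/2)$,
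\[\limsup_{n\to\infty}\pr(p_0\leq\alpha)\leq\alpha.\]
\end{theorem}
The nondegenerate normal limits arising under complete and paired randomization are symmetric and unimodal. So are the limits under rerandomization by a convex, symmetric criterion. Theorem \ref{thm:one} thus accounts for the good behavior of Fisher's test in those designs when allocation is equal. We now show that this behavior does not persist in general.

\section{Limits of the guarantee}\label{sec:limits}
\subsection{Three ways to exceed the nominal level}
\begin{theorem}\label{thm:sharp}
Fix $\alpha\in(0,1/4)$, $\delta>0$ and either choice of $\psi$. Each of the following occurs along a sequence of experiments with equal allocation, bounded potential outcomes and $\bar\tau=0$, for all sufficiently small $\eta\geq0$.
\begin{enumerate}
\item[(i)] The design is rerandomization on one covariate, with acceptance probability bounded away from zero. Conditions \ref{c:spec}--\ref{c:quad} and (\ref{eq:atom}) hold, and $\liminf\pr(p_\eta\leq\alpha)\geq2\alpha-\delta$.
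\item[(ii)] The design is rerandomization with acceptance probability $\exp\{-O(n^{1/2})\}$. Condition \ref{c:ld} holds, and $\liminf\pr(p_\eta\leq\alpha)\geq1/2$.
\item[(iii)] The assignments are pairwise independent, so that Condition \ref{c:spec} holds, and $\liminf\pr(p_\eta\leq\alpha)\geq1-\delta$.
\end{enumerate}
\end{theorem}

\subsection{What drives the examples}
In (i), the acceptance region confines the covariate imbalance to three short intervals, and the estimation error inherits this shape. Heterogeneous effects blur each interval in the reference distribution. An observation in the top interval then appears to lie in the middle of it, and receives a $p$-value of about half the interval's probability. For instance, the construction with $\beta=0.09$ and $s=0.03$ in \S\ref{app:sharp} gives a one-sided test at level 0.05 whose limiting size is at least 0.09. The arms have equal sizes, so studentization does not help.

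In (ii), the covariance matrix has one eigenvalue of order $n^{1/2}$, the smallest order at which a single eigenvalue can violate Condition \ref{c:spec}. Along its eigenvector, $N$ can cancel $S^*$.

In (iii), $\Sigma$ is the same as under independent coin tosses, but there are only $n+1$ possible assignments, and $N$ is far from symmetric. Hence no condition on the first two moments of the assignment that admits the Bernoulli design can deliver Theorem \ref{thm:two}. This is so even though $E(T^{*2})=E(S^2)+v_n\geq E(S^2)$ for every design.

\section{Examples and illustrations}\label{sec:examples}
\subsection{Sub-Gaussian designs and their restrictions}
Call a design \emph{sub-Gaussian} if $E\exp(u^\top W)\leq\exp(\sigma^2\|u\|^2/2)$ for all $u$, with $\sigma$ not depending on $n$.
\begin{proposition}\label{prop:designs}
\begin{enumerate}
\item[(a)] A sub-Gaussian design satisfies Conditions \ref{c:spec} and \ref{c:ld}, with $\lambda_1\leq\sigma^2$.
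\item[(b)] Let $\pr_0$ be a sub-Gaussian design. A design with the same $\pi$ satisfies Conditions \ref{c:spec} and \ref{c:ld} if $\pr(Z=z)\leq e^{b_n}\pr_0(Z=z)$ for all $z$, where $b_n=o(n^{1/2})$.
\item[(c)] If $\pr_0$ in (b) is a Bernoulli, completely randomized or paired design, then Condition \ref{c:quad} also holds.
\end{enumerate}
\end{proposition}

\subsection{Four families of designs}
\begin{itemize}
\item \textbf{Negatively associated designs.} These include Bernoulli, completely randomized, stratified and paired designs \citep{joa83}. The moment generating function is at most the product of its marginals, so Hoeffding's lemma gives $\sigma^2=1/4$.
\item \textbf{The Gram--Schmidt Walk.} Let $\phi\in(0,1]$ be the robustness parameter, and let $\mathcal B$ be the matrix of augmented covariates, whose first $n$ rows are $\phi^{1/2}I$. \citet{har24} prove that $E\exp\{u^\top\mathcal B(2Z-1)\}\leq\exp(\|u\|^2/2)$ for all $u$. Taking $u$ supported on the first $n$ coordinates gives $\sigma^2=1/(4\phi)$. Theorem \ref{thm:two} therefore applies whenever $\phi$ is bounded away from zero, with no condition at all on the covariates.
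\item \textbf{Signs of a Gaussian vector.} Let $Z_i=\1\{X_i>0\}$, where $X$ is centered Gaussian with a correlation matrix of norm at most $K$, as may be arranged in the framework of \citet{guo25}. The inequality $E\prod_if_i(X_i)\leq\prod_i\{Ef_i(X_i)^K\}^{1/K}$ for nonnegative $f_i$ \citep{che15} gives $\sigma^2=K/4$.
\item \textbf{Rerandomization by any symmetric criterion.} Start from a sub-Gaussian design that is invariant under exchanging the arms, and use a criterion with the same invariance, so that allocation remains equal. Accepting with probability $p_a$ gives $b_n=\log(1/p_a)$. Keeping the best of $B$ draws gives $b_n=\log B$. The criterion may be nonlinear and nonconvex, and may involve any number of covariates. With bounded effects, Theorem \ref{thm:two} applies when $b_n=o(n^{1/2})$, and Theorem \ref{thm:sharp}(ii) shows that this cannot be weakened to $O(n^{1/2})$.
\end{itemize}

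\section{Concluding remarks}
An experimenter who balances covariates by an algorithm has generally had to choose between an exact test of a narrow hypothesis and a limit theorem that may not cover the algorithm. For the designs considered here, the draws already used in Fisher's test also support inference about the average effect. The price is at most a factor of two in the $p$-value, and a general guarantee cannot be had for less.

The results are asymptotic, and the proof, which lets a noise level grow slowly with $n$, gives no useful rate. Condition \ref{c:ld} cannot be removed, but its exponential rate may be stronger than necessary. We have not verified the conditions for sequential schemes such as minimization. Finally, the test for unequal allocation can be conservative even when effects are constant, and we do not know whether this can be avoided at the present level of generality.

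\appendix
\section{Proofs}
\subsection{Notation and conventions}
All limits refer to a sequence of experiments indexed by $n$, in which both the design and the potential outcomes may change. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. For a random vector $X$, $\|X\|_2=(E\|X\|^2)^{1/2}$. Note that $\|W\|\leq n^{1/2}$.

Mutual information, in nats, is denoted by $I(\cdot\,;\cdot)$. We use two standard facts. First, suppose an event has probability $p$ under the joint law of $(W,U)$ and at most $q$ under the product of the marginal laws. The data processing inequality gives
\begin{align}\label{eq:fano}
p\log(1/q)\leq I(W;U)+\log2.
\end{align}
Second, let $\xi$ be a function of $W$ with $\|\xi\|^2\leq n$, and let $\gamma_1,\dots,\gamma_k$ be independent standard normal vectors, independent of $W$. Bounding the information by the mean relative entropy with respect to pure noise gives
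\begin{align}\label{eq:channel}
I(W;\xi+l_1\gamma_1,\dots,\xi+l_k\gamma_k)\leq\sum_{j=1}^k\frac{n}{2l_j^2}.
\end{align}

Three of the devices below have precedents. Controlling data-dependent directions through mutual information is due to \citet{rus16}. The choice of the number of observations in Lemma \ref{lem:pin} adapts the pinning argument of \citet{mon08}; see \citet{ela22} for Gaussian observations. The use of a differential equation for the characteristic function follows \citet{tik80}.

\subsection{Theorem \ref{thm:mix}}\label{app:mix}
Lemmas \ref{lem:info}--\ref{lem:stein} assume Condition \ref{c:ld} and share the following setting. The matrix $D$ is diagonal with $\|D\|\leq1$. The matrix $P$ is an orthogonal projection such that $\Sigma_\zeta=P\Sigma P$ has norm at most a constant $K$. Put
\[
\xi=DW,\qquad\zeta=PW^*,\qquad A=n^{-1/2}\xi^\top\zeta.
\]
All auxiliary variables are independent of $W^*$.

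\begin{lemma}\label{lem:info}
For every $\epsilon\in(0,1)$ there is $\delta>0$ such that the following holds for all large $n$. If $I(W;U)\leq\delta n$, and $\Pi_U$ is an orthogonal projection of rank at most $\delta n$ that is a function of $U$, then $E\|\Pi_UW\|^2\leq\epsilon n$. In particular, $E\|E(W\mid U)\|^2\leq\epsilon n$.
\end{lemma}
\begin{proof}
Take $c$ from Condition \ref{c:ld} with $\theta=(\epsilon/8)^{1/2}$. Let $\Pi$ be a fixed projection of rank $r\leq\delta n$. The unit sphere of its range has a $1/2$-net with at most $5^r$ points, and $\|\Pi W\|\leq2\max_uu^\top W$ over the net. Hence, if $\delta\log5\leq c/2$,
\[\pr(\|\Pi W\|^2\geq\epsilon n/2)\leq5^re^{-cn}\leq e^{-cn/2}.\]
By (\ref{eq:fano}), $\pr(\|\Pi_UW\|^2\geq\epsilon n/2)\leq2(\delta n+\log2)/(cn)$. This is at most $\epsilon/2$ for small $\delta$ and large $n$. The first claim follows because $\|W\|^2\leq n$. For the second, let $\Pi_U$ project onto the span of $E(W\mid U)$. Then $E(W\mid U)=E(\Pi_UW\mid U)$, and Jensen's inequality applies.
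\end{proof}

Let $\zeta'$ be an independent copy of $\zeta$, and let $\rho=\zeta^\top\zeta'/n\in[-1,1]$. Then $nE\rho^2\leq K$. Also, $|\rho|^3\leq\theta\rho^2+\1\{|\rho|>\theta\}$, and Condition \ref{c:ld}, applied conditionally on $\zeta$, gives $\pr(|\rho|>\theta)\leq2e^{-cn}$. Since $\theta$ is arbitrary,
\[
r_n=n^{-1}+E|\rho|+nE|\rho|^3\to0.
\]

For a complex function $w$ of $W^*$, define
\[
\mm(w)=E^*(w\zeta),\qquad\MM(w)=n^{-1/2}E^*(w\zeta\zeta^\top).
\]
If $w'$ denotes the value of $w$ at the independent copy, then
\begin{align}\label{eq:twocopy}
|E^*w|^2=E(w\bar w'),\qquad\|\mm(w)\|^2=nE(w\bar w'\rho),\qquad\|\MM(w)\|_F^2=nE(w\bar w'\rho^2).
\end{align}
We also have
\begin{align}\label{eq:bounds}
\|\mm(w)\|\leq K^{1/2}\sup|w|,\qquad\|\MM(w)\|\leq Kn^{-1/2}\sup|w|,\qquad\|\MM(w)\|_F^2\leq KE^*|w|^2.
\end{align}
The first two bounds follow from the Cauchy--Schwarz inequality and $\|\Sigma_\zeta\|\leq K$. The third follows from (\ref{eq:twocopy}), since $|ww'|\leq(|w|^2+|w'|^2)/2$ and $nE(\rho^2\mid\zeta)\leq K$.

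For real $t$, a noise level $L>0$ and $x\in\mathbb R^n$, define two functions of $W^*$,
\[
e_x=\exp(itn^{-1/2}x^\top\zeta),\qquad\tilde e^L_x=e_x\exp\{t^2L^2\|\zeta\|^2/(2n)\}.
\]
Note that $e_\xi=e^{itA}$.

\begin{lemma}\label{lem:noise}
Fix $x$ and a function $w$ of $W^*$ with $|w|\leq1$. Let $z=x+L\gamma$, with $\gamma$ standard normal, and let $\Delta=w(\tilde e^L_z-e_x)$. The expectation over $\gamma$ of each of
\[
|E^*\Delta|^2,\qquad\|\MM(\Delta)\|_F^2,\qquad\|\mm(\Delta)-itL\,\MM(we_x)\gamma\|^2
\]
is at most $e^{2t^2L^2}r_n$.
\end{lemma}
\begin{proof}
Let $\kappa=t^2L^2$ and $\Theta=tLn^{-1/2}\gamma^\top\zeta$. Then
\[\Delta=we_xR_1,\qquad R_1=\exp\{i\Theta+\var(\Theta\mid\zeta)/2\}-1.\]
Put $R_2=R_1-i\Theta$. Because $\mm(we_xi\Theta)=itL\,\MM(we_x)\gamma$, the third quantity equals $\|\mm(we_xR_2)\|^2$.

Given $\zeta$ and $\zeta'$, the variables $\Theta$ and $\Theta'$ are jointly normal with covariance $\kappa\rho$. Therefore
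\[
E_\gamma(R_1\bar R_1')=e^{\kappa\rho}-1,\qquad E_\gamma(R_2\bar R_2')=e^{\kappa\rho}-1-\kappa\rho.
\]
These are at most $\kappa e^\kappa|\rho|$ and $\kappa^2e^\kappa\rho^2$ in absolute value. By (\ref{eq:twocopy}), the three expectations are bounded by $\kappa e^\kappa E|\rho|$, $\kappa e^\kappa nE|\rho|^3$ and $\kappa^2e^\kappa nE|\rho|^3$, respectively. Finally, $\max(\kappa,\kappa^2)\leq e^\kappa$.
\end{proof}

\begin{lemma}\label{lem:pin}
There is a random element $U$ with $I(W;U)=o(n)$ such that, with $h(t)=E(e^{itA}\mid U,W^*)$, the following hold for every $t_0>0$.
\begin{enumerate}
\item[(a)] $E|E^*[g\{e^{itA}-h(t)\}]|^2\to0$, uniformly over $|t|\leq t_0$ and over functions $g$ of $W^*$ with $|g|\leq1$.
\item[(b)] There are functions $\epsilon_n(t)\geq0$ with $\int_0^{t_0}\epsilon_n(t)\,dt\to0$ such that, for every function $w$ of $(U,W^*)$ with $|w|\leq1$,
\[
E\|\MM(we^{itA})-\MM\{wh(t)\}\|_F^2\leq\epsilon_n(t)^2.
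\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_n=\lceil\{\log(1+1/r_n)\}^{1/4}\rceil$. Then $L_n\to\infty$, while $e^{2t^2L_n^2}r_n\to0$ uniformly for $|t|\leq t_0$. Let $z_j=\xi+L_n\gamma_j$ for independent standard normal vectors $\gamma_j$. Put $U_k=(z_1,\dots,z_k)$ and $h_k(t)=E(e^{itA}\mid U_k,W^*)$.

For each $t$, the $h_k(t)$ form a martingale bounded by one, so $\sum_kE|h_{k+1}(t)-h_k(t)|^2\leq1$. Hence some nonrandom $k\leq L_n$ satisfies
\begin{align}\label{eq:pigeon}
\int_{-\infty}^\infty e^{-|t|}E|h_{k+1}(t)-h_k(t)|^2dt\leq2/L_n.
\end{align}
Take $U=U_k$. By (\ref{eq:channel}), $I(W;U)\leq n/(2L_n)$.

For (a), observe that $E^*\{gh(t)\}$ is the conditional expectation of $E^*(ge_\xi)$ given $U$. Its mean squared error is no greater than that of $E^*(g\tilde e_{z_1}^{L_n})$, which is also a function of $U$. By Lemma \ref{lem:noise}, the latter is at most $e^{2t^2L_n^2}r_n$.

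For (b), let $J=\MM(we_\xi)$. Then $E(J\mid U_j)=\MM(wh_j)$ for $j=k$ and $j=k+1$. The matrix $\MM(w\tilde e_{z_{k+1}}^{L_n})$ is a function of $U_{k+1}$, and $\gamma_{k+1}$ is independent of $(W,U)$. Lemma \ref{lem:noise}, applied conditionally on $(W,U)$, therefore gives
\[E\|J-\MM(wh_{k+1})\|_F^2\leq e^{2t^2L_n^2}r_n.\]
By orthogonality of martingale increments and (\ref{eq:bounds}), we may take
\[
\epsilon_n(t)^2=e^{2t^2L_n^2}r_n+KE|h_{k+1}(t)-h_k(t)|^2.
\]
The integral of $\epsilon_n$ tends to zero by (\ref{eq:pigeon}) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $U$ be as in Lemma \ref{lem:pin}, and let $V=E(A^2\mid U,W^*)$. For every $t_0>0$, uniformly over $|t|\leq t_0$ and $|g|\leq1$,
\[
E\left|E^*\left[g(W^*)\{e^{itA}-e^{-t^2V/2}\}\right]\right|\to0.
\]
\end{lemma}
\begin{proof}
By conjugation we may assume $t\geq0$. Fix $L>0$, and let $z=\xi+L\gamma$ for a new standard normal vector $\gamma$. Let $w$ be a function of $(U,W^*)$ with $|w|\leq1$. Put $J=\MM(we_\xi)$ and $\hat J=\MM\{wh(t)\}$, and define
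\[
H=\mm(we_\xi)-it\hat J\xi,\qquad\hat H=\mm(w\tilde e_z^L)-it\hat Jz.
\]
The vector $\hat H$ is a function of $(U,z)$ alone. By (\ref{eq:bounds}), $\|H\|\leq K^{1/2}+tK$. Moreover,
\[
\hat H-H=\left[\mm\{w(\tilde e_z^L-e_\xi)\}-itLJ\gamma\right]+itL(J-\hat J)\gamma.
\]
Since $\gamma$ is independent of $(W,U)$, Lemmas \ref{lem:noise} and \ref{lem:pin}(b) give
\[
\|\hat H-H\|_2\leq c_n(t),\qquad c_n(t)=e^{t^2L^2}r_n^{1/2}+tL\epsilon_n(t).
\]

Let $\omega_n(L)=n^{-1/2}\|E(W\mid U,z)\|_2$, which is at most one. By (\ref{eq:channel}), $I(W;U,z)\leq o(n)+n/(2L^2)$. Lemma \ref{lem:info} thus shows that
\begin{align}\label{eq:omega}
\lim_{L\to\infty}\limsup_{n\to\infty}\omega_n(L)=0.
\end{align}
Conditioning on $(U,z)$ gives $n^{-1/2}|E(\xi^\top\hat H)|\leq\omega_n(L)\|\hat H\|_2$. Together with $\|\xi\|\leq n^{1/2}$, this yields
\begin{align}\label{eq:key}
n^{-1/2}|E(\xi^\top H)|\leq2c_n(t)+\omega_n(L)(K^{1/2}+tK).
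\end{align}

We next evaluate the left side. By the definitions of $\mm$ and $\MM$,
\[
n^{-1/2}E(\xi^\top H)=E(wAe^{itA})-itE\{wh(t)A^2\}.
\]
Condition on $(U,W^*)$, and use $h'(t)=iE(Ae^{itA}\mid U,W^*)$. The expression becomes
\[-iE[w\{h'(t)+tVh(t)\}].\]
The bound (\ref{eq:key}) does not depend on $w$. We may therefore choose $w$ so that $w\{h'(t)+tVh(t)\}=|h'(t)+tVh(t)|$. Integrate over $t$, let $n\to\infty$, and then let $L\to\infty$ using (\ref{eq:omega}). The result is
\[
\int_0^{t_0}E|h'(t)+tVh(t)|\,dt\to0.
\]
Since $h(0)=1$,
\[
h(t)-e^{-t^2V/2}=\int_0^te^{-(t^2-s^2)V/2}\{h'(s)+sVh(s)\}\,ds.
\]
The exponential in the integrand is at most one, because $V\geq0$. Hence $E|h(t)-e^{-t^2V/2}|\to0$ uniformly on $[0,t_0]$. Lemma \ref{lem:pin}(a) completes the proof.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:mix}}
We approximate $N$ by variables $N_B$ that are constant multiples of variables $A$ of the kind just studied.

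Under Condition \ref{c:eff}(a), let $P_B$ project onto the eigenvectors of $\Sigma$ with eigenvalue at most $B$. Put $N_B=n^{-1/2}W^\top\text{diag}(d)P_BW^*$. Then
\[
E(N-N_B)^2=n^{-1}\tr\{\text{diag}(d)\Sigma\,\text{diag}(d)(I-P_B)\Sigma\}\leq n^{-1}\max_id_i^2\,\|\Sigma\|_F\|(I-P_B)\Sigma\|_F,
\]
and $\|\Sigma\|_F^2=O(n)$ by Condition \ref{c:spec}.

Under Condition \ref{c:eff}(b), take $P=I$, and obtain $N_B$ from $N$ by replacing $d_i$ with $d_i\1\{|d_i|\leq B\}$. Then
\[E(N-N_B)^2\leq\lambda_1^2n^{-1}\sum_id_i^2\1\{|d_i|>B\}.\]

In either case $E(N^2)$ is bounded and $\lim_B\limsup_nE(N-N_B)^2=0$. For each fixed $B$, Lemma \ref{lem:stein} supplies a variable $V_B$ for $N_B$, with $E(V_B)=E(N_B^2)$. Define
\[
\delta_n(t,V)=\sup_gE\left|E^*\left[g\{e^{itN}-e^{-t^2V/2}\}\right]\right|\leq2.
\]
The inequality $|e^{itN}-e^{itN_B}|\leq|t||N-N_B|$ shows that
\[\lim_{B\to\infty}\limsup_{n\to\infty}\int e^{-|t|}\delta_n(t,V_B)\,dt=0.\]
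Let $B_n\to\infty$ slowly enough that this integral and $E(N-N_{B_n})^2$ both tend to zero, and take $V=V_{B_n}$.

For smooth, compactly supported $f$, the theorem now follows by Fourier inversion and dominated convergence. Both $N$ and $V^{1/2}G$ have bounded second moments. The result therefore extends to bounded continuous $f$ by uniform approximation on compact sets. \qed

\subsection{Proof of Theorem \ref{thm:two}}
Fix $\beta\in(2\alpha,1)$, and choose a nonrandom $s=s_n$ with
\[\pr\{\psi(S)>s\}\leq\beta\leq\pr\{\psi(S)\geq s\}.\]
Let $u(x)=1$ for the one-sided test. For the two-sided test let $u(x)$ be the sign of $x$, with $u(0)=1$. In both cases $\psi(x+y)\geq\psi(x)+u(x)y$.

Fix $\eta>0$, and let $f(y)=\min\{1,\max(0,1+y/\eta)\}$. Thus $\1\{y\geq0\}\leq f(y)\leq\1\{y\geq-\eta\}$. For any nonrandom sequence $x=x_n$, (\ref{eq:decomp}) and Theorem \ref{thm:mix} give
\begin{align}
\pr^*\{\psi(T^*)\geq x-\eta\}&\geq\sum_{j=\pm1}E^*\left[\1\{\psi(S^*)\geq x,\,u(S^*)=j\}f(jN)\right]\nonumber\\
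&=\sum_{j=\pm1}E^*\left[\1\{\psi(S^*)\geq x,\,u(S^*)=j\}f(jV^{1/2}G)\right]+o_p(1)\nonumber\\
&\geq\tfrac12\pr\{\psi(S)\geq x\}+o_p(1).\label{eq:half}
\end{align}

On the event $\psi(S)\leq s$, (\ref{eq:T}) and the null hypothesis imply $\psi(T)\leq s$. On this event, (\ref{eq:half}) with $x=s$ shows that $p_\eta\geq\beta/2+o_p(1)$. Since $\beta/2>\alpha$, it follows that $\limsup\pr(p_\eta\leq\alpha)\leq\beta$. Letting $\beta\downarrow2\alpha$ proves (\ref{eq:two}).

Under (\ref{eq:atom}), choose $\eta$ so small that $\liminf\pr\{\psi(S)\geq s+\eta\}>2\alpha$. On the event $\psi(S)\leq s$ we have $p_0\geq\pr^*\{\psi(T^*)\geq s\}$. Applying (\ref{eq:half}) with $x=s+\eta$ gives the same conclusion for $p_0$. \qed

\subsection{Theorem \ref{thm:one}}
\begin{lemma}\label{lem:const}
In the setting of Lemma \ref{lem:stein}, Condition \ref{c:quad} implies that $E|V-E(A^2)|\to0$.
\end{lemma}
\begin{proof}
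Let $w$ be the sign of $V-E(A^2)$, a function of $(U,W^*)$. Let
\[C=E^*(w\zeta\zeta^\top)-(E^*w)\Sigma_\zeta,\]
which is a function of $U$. Since $E(wV)=E(wA^2)$,
\[
E|V-E(A^2)|=n^{-1}E(\xi^\top C\xi)+E\left[(E^*w)\{n^{-1}\xi^\top\Sigma_\zeta\xi-E(A^2)\}\right].
\]
Here $E(A^2)=n^{-1}E(\xi^\top\Sigma_\zeta\xi)$ and $\|D\Sigma_\zeta D\|\leq K$, so the second term is at most $Kq_n$.

For the first term, note that $\|C\|\leq2K$. For symmetric $Q$ with $\|Q\|\leq1$,
\[\tr(QC)=E^*[w\{\zeta^\top Q\zeta-\tr(Q\Sigma_\zeta)\}]\leq nq_n.\]
Hence $C$, and with it $DCD$, has nuclear norm at most $nq_n$. At most $nq_n^{1/2}$ eigenvalues of $DCD$ can exceed $q_n^{1/2}$ in absolute value. Let $\Pi_U$ project onto their eigenvectors. Then
\[|\xi^\top C\xi|\leq nq_n^{1/2}+2K\|\Pi_UW\|^2,\]
which has expectation $o(n)$ by Lemma \ref{lem:info}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:one}}
By Lemma \ref{lem:const}, the sequence $B_n$ in the proof of Theorem \ref{thm:mix} can be chosen so that $E|V-v_n|\to0$. Taking $g=e^{itS^*}$ in that theorem gives, for every $t$,
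\[E^*(e^{itT^*})=E(e^{itS})e^{-t^2v_n/2}+o_p(1).\]
This proves convergence to $\nu=\mu*\mathcal N(0,v)$.

For the second claim, let $\bar\mu(x)=\mu\{y:\psi(y)\geq\psi(x)\}$, and define $\bar\nu$ likewise. Both functions are continuous, and $p_0=\bar\nu(S)+o_p(1)$ by P\'olya's theorem. Shifting a symmetric unimodal law cannot increase the mass of an interval centered at zero \citep{and55}, so $\nu[-x,x]\leq\mu[-x,x]$ for all $x\geq0$. By symmetry, $\bar\nu(x)\leq\alpha<1/2$ then implies $\bar\mu(x)\leq\alpha$. The portmanteau theorem gives
\[\limsup\pr(p_0\leq\alpha)\leq\mu\{x:\bar\mu(x)\leq\alpha\}=\alpha.\eqno\qed\]

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}
Write $\varepsilon_i=2Z_i-1$. Under equal allocation, $T=2n^{-1/2}\sum_i\varepsilon_iY_i$ and $T^*=2n^{-1/2}\sum_i\varepsilon_i^*Y_i$.

\paragraph{Part (i).} Let $n$ be a multiple of four, and fix $\beta\in(0,1/2)$ and a small $s>0$. Let the covariate $x_i$ equal $1$ for half of the units and $-1$ for the rest. Let $\tau_i$ equal $s$ for half of the units and $-s$ for the rest. Put $y_i(1)=(x_i+\tau_i)/2$ and $y_i(0)=(x_i-\tau_i)/2$. Then $T=S=n^{-1/2}\sum_ix_i\varepsilon_i$.

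Choose intervals centered at $-1$, $0$ and $1$, of half-length at most $s^2$, whose standard normal probabilities are in the ratio $\beta:1-2\beta:\beta$. Draw from the completely randomized design with $n/2$ treated units, and accept if the imbalance $n^{-1/2}\sum_ix_i\varepsilon_i$ lies in one of the intervals. Before rerandomization this imbalance is asymptotically standard normal. The acceptance probability therefore has a positive limit, and $S$ converges to the standard normal law conditioned on the three intervals. This gives (\ref{eq:atom}), and Proposition \ref{prop:designs} gives the conditions on the design.

The design is exchangeable within each level of $x$, and the sum of the $\varepsilon_i$ over either level is $O(n^{1/2})$. It follows that $\Sigma_{ij}=O(1/n)$ uniformly for $i\neq j$, and so $v_n\to s^2$.

Take $\eta\leq s^2$ and the one-sided test. The event $T\geq1-s^2$ has limiting probability $\beta$. On it, $p_\eta\leq\pr^*(T^*\geq1-2s^2)$. By Theorem \ref{thm:one}, this converges in probability to a number no greater than
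\[
\beta\Phi(3s)+\Phi(3s-1/s),
\]
where $\Phi$ is the standard normal distribution function. The bound tends to $\beta/2$ as $s\downarrow0$. So for any $\beta<2\alpha$ and small enough $s$, the limiting size is at least $\beta$. For the two-sided test, both the probability of the event and the bound are doubled, and we take $\beta$ just below $\alpha$.

\paragraph{Part (ii).} Let $n=4\ell$ with $\ell$ even, and divide the units into groups of sizes $\ell$, $\ell$ and $2\ell$. Fix $C>1$, and let $k$ be an even integer with $k^2/\ell=\{C+o(1)\}n^{1/2}$. Draw from the completely randomized design with $n/2$ treated units. Accept if the sums of the $\varepsilon_i$ over the three groups are $(k,-k,0)$ or $(-k,k,0)$. By Stirling's formula, the acceptance probability is
\[
2\binom{\ell}{(\ell+k)/2}^2\binom{2\ell}{\ell}\Big/\binom{4\ell}{2\ell}=\exp\left[-\{C+o(1)\}n^{1/2}\right].
\]
Complete randomization is sub-Gaussian, and dividing an exponentially small probability by this quantity leaves it exponentially small. Hence Condition \ref{c:ld} holds.

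Let the outcomes in the three groups be
\[Y_i=k/\ell-\varepsilon_i,\qquad Y_i=-k/\ell-\varepsilon_i,\qquad Y_i=\varepsilon_i.\]
The effects are $-2$, $-2$ and $2$, so $\bar\tau=0$. With probability one half the sums are $(k,-k,0)$. In that case $T=4k^2/(\ell n^{1/2})\to4C$. Also, the $Y_i$ sum to zero within each group, and $\sum_iY_i^2\leq n$.

The design is exchangeable within groups. In $E^*(T^{*2})$ the terms between groups therefore vanish. A group in which distinct $\varepsilon_i^*$ have correlation $r$ contributes $4n^{-1}(1-r)$ times its sum of squared outcomes. Thus $E^*(T^{*2})\leq8$. For $\eta\leq1/2$ and large $n$, Chebyshev's inequality gives $p_\eta\leq8/(4C-1)^2$, which is below $\alpha$ for large $C$.

\paragraph{Part (iii).} The construction uses the partial spreads of \citet{dil74}. Let $q$ be a power of two, and let $\chi$ be a nontrivial additive character of the field $\mathbb F_q$, so that $\chi$ takes the values $\pm1$. The units are the $n=q^2-1$ nonzero points $x\in\mathbb F_q^2$. Draw $u$ uniformly from $\mathbb F_q^2$, and put $\varepsilon_x=\chi(u\cdot x)$. Orthogonality of characters shows that these are pairwise independent fair signs.

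The $q+1$ lines through the origin partition the units. Fix $\beta<\min(\alpha/2,\delta)$, and let $b=\lfloor\beta(q+1)\rfloor$. Assign the value $f_j=-(q+1-b)/b$ to $b$ of the lines and $f_j=1$ to the others, so that $\sum_jf_j=0$. Let $y_x(1)=0$, and let $y_x(0)=f_j$ for $x$ on line $j$. The outcomes are bounded and $\bar\tau=0$.

Put $F(u)=\sum_xy_x(0)\chi(u\cdot x)$. The sum of $\chi(u\cdot x)$ over the nonzero points of a line is $q-1$ if $u$ is orthogonal to the line, and $-1$ otherwise. Hence $F(0)=0$, while for $u\neq0$ we have $F(u)=qf_j$, where $j$ is the unique line orthogonal to $u$. In particular, $\pr\{F(u)=q\}\to1-\beta$. Since $Y_x=y_x(0)(1-\varepsilon_x)/2$,
\[
T=n^{-1/2}F(u),\qquad T^*=n^{-1/2}\{F(u^*)-F(u+u^*)\}.
\]
Given $u$, both $u^*$ and $u+u^*$ are uniform, so $\pr^*(T^*\neq0)\leq2\beta+o(1)$. With probability tending to $1-\beta$ we have $T=qn^{-1/2}>1$. On that event $p_\eta\leq2\beta+o(1)<\alpha$ for all $\eta\leq1/2$ and large $n$. \qed

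\subsection{Proof of Proposition \ref{prop:designs}}
For (a), expanding the moment generating function at zero gives $\lambda_1\leq\sigma^2$. Chernoff's bound gives $\pr(u^\top W\geq\theta n^{1/2})\leq\exp\{-\theta^2n/(2\sigma^2)\}$ for unit vectors $u$.

For (b), this bound is multiplied by $e^{b_n}=e^{o(n)}$, so Condition \ref{c:ld} holds. Let $\Pi$, of rank $r$, project onto the eigenvectors of $\Sigma$ with eigenvalue greater than $4\sigma^2$. Let $x=\tr(\Pi\Sigma)/(4\sigma^2)$, so that $r\leq x$. With $\gamma$ an independent standard normal vector,
\[
E_0\exp\left(\frac{\|\Pi W\|^2}{4\sigma^2}\right)=E_\gamma E_0\exp\left(\frac{\gamma^\top\Pi W}{2^{1/2}\sigma}\right)\leq E_\gamma\exp(\|\Pi\gamma\|^2/4)=2^{r/2}.
\]
Jensen's inequality under the new design gives $x\leq b_n+(r/2)\log2\leq b_n+x/2$, and so $x\leq2b_n$. Therefore
\[\sum_j\lambda_j^2\1\{\lambda_j>4\sigma^2\}\leq\{\tr(\Pi\Sigma)\}^2\leq64\sigma^4b_n^2=o(n).\]

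For (c), the probability mass function of a completely randomized design is at most $n+1$ times that of the Bernoulli design with the same $\pi$. It thus suffices to treat Bernoulli and paired designs, with $b_n$ increased by $\log(n+1)$. In both, $W$ is an affine image, with linear part of norm at most $2^{1/2}$, of independent variables in $[0,1]$.

By \citet{tal95}, a convex $L$-Lipschitz function of such variables deviates from its median by at least $y$ with probability at most $4\exp\{-y^2/(4L^2)\}$. Apply this to $\|Q^{1/2}W\|$, where $Q$ is positive semidefinite with $\|Q\|\leq1$, and call the median $m$. Under the new design,
\[\pr\left(\left|\|Q^{1/2}W\|-m\right|\geq\theta n^{1/2}\right)\leq4(n+1)e^{b_n-\theta^2n/8}\to0\]
for every $\theta>0$. As $\|Q^{1/2}W\|\leq n^{1/2}$, this gives $E|W^\top QW-m^2|=o(n)$ uniformly in $Q$. Hence $E|W^\top QW-\tr(Q\Sigma)|=o(n)$ uniformly as well. A general symmetric $Q$ with $\|Q\|\leq1$ is a difference of two such matrices. \qed

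\end{document}
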